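\documentclass[a4paper,notitlepage]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Sim}{\mathsf{Sim}}

\begin{document}
\title{\textbf{Round Complexity of Indifferentiable\\ Confusion-Diffusion Networks}
\\ \Large\textbf{Technical Report}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that, for every width $w\geq 2$, three rounds of independent public random S-boxes, separated by an explicit polynomial diffusion layer, are indifferentiable from a random permutation. As two rounds never are, this determines the round complexity of confusion-diffusion networks. For $w\geq 3$, the best previous upper bound was five. A simulator is given that uses all three rounds both to detect and to adapt, and its correctness is reduced to one algebraic property of the layers. Two classes of layers with this property are examined. The second shows that five rounds suffice when every layer is linear, where nine were known. Three linear rounds are seen to fail for all $w\geq 3$.
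\end{abstract}

\noindent\textbf{Disclaimer and Acknowledgements}\\
The model studied here is that of Dodis, Stam, Steinberger and Liu \cite{DSSL}. The two-round attack (theorem \ref{thm:two}) is theirs. So are the ideas of watching the middle round and the two outer rounds, and of spending extra rounds to cope with linear layers. Simulation by completing paths, its termination argument, and the counting of random choices in section \ref{sec:good} descend from work on Feistel networks \cite{CPS,HKT}. Treating random values as indeterminates is familiar from the generic group model \cite{Shoup}. In view of \cite{BNPS}, nothing new is claimed about the number of rounds at width two. Nor is priority claimed for the simple attack of theorem \ref{thm:linattack}.

\medskip\noindent
What this report adds is the following.
\begin{enumerate}
\item A proof that three rounds, the least possible number, give an indifferentiable network at every width (theorem \ref{thm:main}). The layer is written down explicitly and no unproved assumption is used.
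\item A proof that five rounds suffice with linear layers at every width (theorem \ref{thm:linear}).
\item A simulator and a separation property of layers from which both results follow.
\end{enumerate}

\tableofcontents

\section*{Introduction}
Most block ciphers and cryptographic permutations follow Shannon's advice \cite{Shannon} to alternate confusion, supplied by small S-boxes acting in parallel, with diffusion, supplied by a simple permutation of the whole state. When there is no secret key, the usual test of such a design is indifferentiability \cite{MRH,CDMP}. The S-boxes are modelled as public random permutations, and one asks whether the network can stand in for one large public random permutation. Two lines of work bear on this question.

The first concerns Feistel networks. It has developed a method in which a simulator detects partial evaluations of the construction and completes them by programming entries that nobody has seen yet \cite{CPS,HKT,DS}. The number of rounds that the method needs reflects how much room is set aside for detection and for programming.

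The second concerns Shannon's design itself. Dodis, Stam, Steinberger and Liu \cite{DSSL} proved that five rounds suffice with suitable non-linear layers, that nine suffice with linear ones, and that two do not suffice. Da, Xu and Guo \cite{DXG} reached three rounds with non-linear layers, but only for the weaker sequential notion of \cite{MPS}. Two-round attacks on that notion are treated in \cite{DXG,NPS}. Bhaumik, Nandi, Paul and Saha \cite{BNPS} then obtained full indifferentiability in three rounds with linear layers. As we will see in theorem \ref{thm:linattack}, this is possible only when a round has two S-boxes.

For networks with three or more S-boxes per round, then, the least number of rounds has been known only to lie between three and five. We prove that it is three. For linear layers, we lower the upper bound from nine to five.

Section \ref{sec:prelim} fixes the definitions. In section \ref{sec:three}, we give the lower bounds and explain what stands in the way of a three-round proof. Section \ref{sec:sim} presents the simulator, and section \ref{sec:analysis} reduces its correctness to a property of the layers that we call separation. In section \ref{sec:layers}, we construct two classes of separating layers and deduce the main theorems. We close with the questions that remain.

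\section{Preliminaries}\label{sec:prelim}
\subsection{Confusion-Diffusion Networks}
Throughout, $F$ is the field with $N=2^n$ elements, the \emph{width} $w\geq 2$ is fixed, and $[w]=\{1,\ldots,w\}$. An \emph{$r$-round network} is a permutation
$$C=S_r\circ\pi_{r-1}\circ\cdots\circ S_2\circ\pi_1\circ S_1$$
of $F^w$. The \emph{layers} $\pi_i$ are fixed permutations of $F^w$. Round $S_i$ applies an \emph{S-box} $S_{i,j}$ to coordinate $j$, and the $rw$ S-boxes are independent uniformly random permutations of $F$. A layer is \emph{linear} if it is $F$-linear.

\subsection{Indifferentiability}
A distinguisher $D$ is a computationally unbounded algorithm with two oracles, each of which may be queried in both directions. In the \emph{real world}, these are $C$ and the collection $S$ of S-boxes. In the \emph{ideal world}, they are a uniformly random permutation $P$ of $F^w$ and a stateful simulator $\Sim$. The simulator may query $P^{\pm1}$, but it does not see the queries that $D$ makes to $P^{\pm1}$.

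\begin{definition}[Indifferentiability]
A network is \emph{$(q,q_S,\varepsilon)$-indifferentiable} if there is a simulator making at most $q_S$ queries such that, for every $D$ making at most $q$ queries,
$$\bigl|\Pr[D^{C,S}=1]-\Pr[D^{P,\Sim^P}=1]\bigr|\leq\varepsilon .$$
A family of networks indexed by $n$ is \emph{indifferentiable} if, for every polynomial $q(n)$, this holds with a polynomial-time simulator and a negligible $\varepsilon$.
\end{definition}

We will use the Schwartz--Zippel lemma \cite{Schwartz}: a non-zero polynomial over $F$ of total degree at most $\Delta$ vanishes at a uniformly random point with probability at most $\Delta/N$.

\section{Three Rounds?}\label{sec:three}
We begin with what cannot be done. Fix $h,h'\in[w]$. Call a non-empty set of input-output pairs $(X,Y)$ of a permutation a \emph{knot} if every member agrees with some other member in $X_h$, and with some other member in $Y_{h'}$.

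\begin{lemma}[Knots]\label{lem:knot}
The pairs obtained by $t$ queries to $P^{\pm1}$ contain a knot with probability at most $2t^2/N$.
\end{lemma}
\begin{proof}
We may assume $t\leq N^w/2$. Consider the member of a knot that was obtained last. The answer to that query agrees with an earlier pair in a prescribed coordinate. For each query, this has probability at most $tN^{w-1}/(N^w-t)\leq 2t/N$.
\end{proof}

Hence a network is not indifferentiable if a constant number of queries always yields a knot in the real world. The distinguisher simply tests whether its queries to the first oracle form a knot.

\begin{theorem}[Two Rounds Fail \cite{DSSL}]\label{thm:two}
No network with at most two rounds is indifferentiable.
\end{theorem}
\begin{proof}
Take $h=h'=1$. For one round, two inputs that differ only in the second coordinate give a knot. For two rounds, consider the map $a\mapsto(a_1,\pi_1(a)_1)$ from $F^w$ to $F^2$. If it is not injective, let $A$ consist of two tuples with the same image. Otherwise $w=2$ and it is a bijection; let $A$ be the preimage of $\{0,1\}^2$. In both cases, the inputs $S_1^{-1}(a)$ for $a\in A$ give a knot.
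\end{proof}

\begin{theorem}[Three Linear Rounds Fail]\label{thm:linattack}
For $w\geq3$, no three-round network with linear layers is indifferentiable.
\end{theorem}
\begin{proof}
Regard the layers as matrices. Choose $h$ with $(\pi_1^{-1})_{h1}\neq0$ and $h'$ with $(\pi_2)_{h'3}\neq0$. Query $\beta=S_{2,2}(0)+S_{2,2}(1)$, and solve
$$(\pi_1^{-1})_{h1}\,\delta+(\pi_1^{-1})_{h2}=0,\qquad (\pi_2)_{h'2}\,\beta+(\pi_2)_{h'3}\,\gamma=0$$
for $\delta$ and $\gamma$. For $i,k\in\{0,1\}\subseteq F$, put
$$b^{ik}=\bigl(i\delta,\;i+k,\;S_{2,3}^{-1}(k\gamma),\;0,\ldots,0\bigr),\qquad X^{ik}=S_1^{-1}\pi_1^{-1}(b^{ik}).$$
Changing $i$ adds $(\delta,1,0,\ldots,0)$ to $b^{ik}$, so it preserves $X^{ik}_h$. Changing $k$ adds $(0,\beta,\gamma,0,\ldots,0)$ to $S_2(b^{ik})$, so it preserves $C(X^{ik})_{h'}$. Either change alters $b^{ik}$. Thus the $X^{ik}$ give a knot.
\end{proof}

Why should three rounds be enough with other layers? To make an evaluation of the network agree with $P$, a simulator has to program one whole round of it. In the five-round proof of \cite{DSSL}, rounds $1$, $3$ and $5$ detect evaluations, and rounds $2$ and $4$ are kept for programming. With three rounds, no such division is available, and two difficulties appear.
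\begin{itemize}
\item An evaluation may already have entries in the first two rounds, so that it must be programmed in the third. But its output may share coordinates with the outputs of other evaluations that the distinguisher has in mind, and these compete for the same entries.
\item Programmed values are not independent. A new evaluation can take each of its coordinates from a different programmed one, and the layer is then applied to a mixture of its own inverse images.
\end{itemize}
We deal with the first by acting as soon as two evaluations whose inputs are visible share one output coordinate. We deal with the second by choosing a layer under which mixtures cannot collide.

\section{The Simulator}\label{sec:sim}
In this section and the next, the network has three rounds and arbitrary layers $\pi_1,\pi_2$. We fix a bound $q$ on the number of queries and put $Q=4wq$.

\subsubsection*{Tables and Records}
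We name the states of an evaluation as follows, and call such a sequence a \emph{path}:
$$X\xrightarrow{\;S_1\;}a\xrightarrow{\;\pi_1\;}b\xrightarrow{\;S_2\;}c\xrightarrow{\;\pi_2\;}d\xrightarrow{\;S_3\;}Y.$$
The \emph{mirror image} of a rule or statement is obtained by reading this sequence backwards, with all maps, including $P$, inverted.

The simulator keeps a table $T_{i,j}$ for each S-box. It is a partial injection on $F$, initially empty. We write $T_i$ for the coordinatewise map, so that $\dom T_i=\prod_j\dom T_{i,j}$ and $\ran T_i=\prod_j\ran T_{i,j}$. Entries are added in two ways and are never changed.
\begin{itemize}
\item To \emph{sample $T_{i,j}$ forwards at $u$} is to add an entry $(u,v)$ with $v\in F$ drawn uniformly, unless $u$ is already in the domain. Sampling \emph{backwards} is the mirror image.
\item To \emph{adapt round $i$ to $(u,v)$}, for $u,v\in F^w$, is to add $(u_j,v_j)$ to $T_{i,j}$ for every $j$.
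\end{itemize}
A \emph{record} is a pair $(X,P(X))$ that has been obtained by the distinguisher, or by the simulator in rule Inner or step C4 below. Every adaptation is made on behalf of one record and puts a whole path from $X$ to $P(X)$ into the tables. That record is then \emph{closed}. All other records are \emph{open}.

\subsubsection*{Rules}
A query that is already in the tables is answered from them. Otherwise, let $T^\circ$ be a copy of the current tables, and initialise
$$U_j=\dom T^\circ_{1,j},\qquad V_j=\ran T^\circ_{3,j},\qquad U=\textstyle\prod_jU_j,\qquad V=\prod_jV_j .$$
The products $U$ and $V$ grow with their factors. The simulator runs the three phases of figure \ref{fig:sim} and then answers from the tables.

To \emph{select} a record $(X,Y)$ is to insert each $X_j$ into $U_j$ and each $Y_j$ into $V_j$, and then to proceed according to its kind.
\begin{itemize}
\item If $X\in\dom T_1^\circ$, it is a \emph{left} record. We sample $T_2$ forwards at every coordinate of $\pi_1T_1^\circ(X)$.
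\item Otherwise, if $Y\in\ran T_3^\circ$, it is a \emph{right} record. We sample $T_2$ backwards at every coordinate of $\pi_2^{-1}(T_3^\circ)^{-1}(Y)$.
\item Otherwise, it is a \emph{middle} record, and nothing is sampled.
\end{itemize}
An input or output of $P$ is \emph{free} if it does not belong to a closed or selected record.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.95\textwidth}{\small
\textbf{Start.} Apply whichever of these rules, or their mirror images, matches the query.
\begin{description}
\item[$S_{1,j}(x)$:] Insert $x$ into $U_j$.
\item[$S_{2,j}(x)$:] Sample $T_{2,j}$ forwards at $x$.
\item[$S_{1,j}^{-1}(x)$:] Sample $T_{1,j}$ backwards at $x$, and skip the other two phases.
\end{description}
\textbf{Selection.} Apply these rules and their mirror images until none is applicable.
\begin{description}
\item[Outer.] Suppose that $X\in U$ is free and that, for some $j$, either $P(X)_j\in V_j$ or $P(X)_j=P(X')_j$ for some $X'\in U\setminus\{X\}$. Select $(X,P(X))$.
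\item[Inner.] Suppose that $b\in\dom T_2$, that $a=\pi_1^{-1}(b)$ is in $\ran T_1^\circ$, and that $X=(T_1^\circ)^{-1}(a)$ is free. Select $(X,P(X))$.
\end{description}
\textbf{Completion.} Perform these steps in order.
\begin{description}
\item[C1.] For each selected left record $(X,Y)$, adapt round $3$ to $(\pi_2T_2\pi_1T_1(X),Y)$. Do the mirror image for each selected right record.
\item[C2.] For each $j$, sample $T_{1,j}$ forwards at every element of $U_j$, and $T_{3,j}$ backwards at every element of $V_j$.
\item[C3.] For each selected middle record $(X,Y)$, adapt round $2$ to $(\pi_1T_1(X),\pi_2^{-1}T_3^{-1}(Y))$.
\item[C4.] For each $b\in\dom T_2$ that is not on the path of a closed record, put $a=\pi_1^{-1}(b)$, $c=T_2(b)$ and $d=\pi_2(c)$. Suppose that some entry $(b_j,c_j)$ was created during the current query by forward sampling or by adaptation. Then sample $T_1$ backwards at every coordinate of $a$, put $X=T_1^{-1}(a)$, and adapt round $3$ to $(d,P(X))$. If there is no such entry, perform the mirror image of these three actions.
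\end{description}}}
\caption{The processing of a new query to an S-box.}\label{fig:sim}
\end{figure}

The rules have a fixed priority. All other choices are resolved by the order in which elements were inserted into the tables and sets, and never by their numerical values.

The simulator gives up, and answers $0$ from then on, if a table would cease to be a partial injection, if some $T_{2,j}$ would exceed $Q$ entries, or if another table or a set $U_j$ or $V_j$ would exceed $2Q^w$ elements. It remembers the answers of $P$. Each of its queries to $P^{\pm1}$ lies in one of two growing product sets, so it makes at most $2K$ of them, where
$$K=(2Q^w)^w.$$
It runs in polynomial time if the layers and their inverses do.

\subsubsection*{Informed Runs}
For the analysis, we use an \emph{informed} simulator that sees all records. It differs from $\Sim$ in two respects. It has no size limits, and in rule Outer it lets $X$ and $X'$ range only over inputs of existing records (and likewise in the mirror image). In particular, Outer makes no new queries to $P$.

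An \emph{informed run} is an interaction of a distinguisher with this simulator, in which each new query to $P^{\pm1}$ is answered by $w$ uniform draws from $F$. We aim to maintain two invariants between queries of the distinguisher.
\begin{description}
\item[(I1)] Every $b\in\dom T_2$ is on the path of a closed record.
\item[(I2)] Let $(X,Y)$ be open, with $X\in\dom T_1$. Then, for every $j$, we have $Y_j\notin\ran T_{3,j}$, and $Y_j\neq Y'_j$ for every other open record $(X',Y')$ with $X'\in\dom T_1$. The mirror image holds as well.
\end{description}

\begin{definition}[Good Run]
An informed run \emph{fails} if one of the following happens, and is \emph{good} otherwise.
\begin{description}
\item[(F1)] A draw equals an element of $F$ that already occurs in a table, a record, a set $U_j$ or $V_j$, or the argument for which it is drawn.
\item[(F2)] An adaptation adds an entry whose input or output is already in use in that table.
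\item[(F3)] The record obtained in step C4 already existed.
\item[(F4)] (I1) or (I2) is false after some query of the distinguisher has been answered.
\end{description}
\end{definition}

\begin{lemma}[Size]\label{lem:size}
After at most $Q$ queries of a run that has not failed, each $T_{2,j}$ has at most $Q$ entries, there are at most $Q^w$ closed records, and each other table has at most $2Q^w$ entries. Every entry was requested by the distinguisher or is on the path of a closed record.
\end{lemma}
\begin{proof}
The last claim follows from the rules, since every selected record is closed in C1 or C3.

A record selected by Inner already has all its entries in round $2$, and C4 adds no entries to that round. So an entry of $T_{2,j}$ comes from a direct query or from a record selected by Outer. Such a record was obtained by the distinguisher, because the simulator's own records are selected or closed as soon as they are obtained. Each query therefore accounts for at most one entry of $T_{2,j}$.

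A closed record is determined by the tuple $b\in\dom T_2$ on its path. Hence there are at most $Q^w$ closed records, and at most $Q^w+Q$ entries in any other table.
\end{proof}

\section{Analysis of the Simulator}\label{sec:analysis}
We first show that good runs are reproduced in both worlds. We then give a condition on the layers under which a run can fail only by a numerical accident.

\subsection{Good Runs}\label{sec:good}
Let $D$ make at most $q$ queries. We may assume that it is deterministic. We also let it do the following after fixing its output: for each of its records $(X,Y)$, it evaluates the first two rounds on $X$ by querying the S-boxes. This does not change its advantage, and it makes at most $Q$ queries in all.

At the end of a good run, \emph{every record is closed}. Indeed, the simulator closes its own records. For a record of $D$, the tuple $\pi_1T_1(X)$ is in $\dom T_2$, so by (I1) it is on the path of a closed record, whose input must be $X$.

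\begin{theorem}[Reduction to Failure]\label{thm:reduction}
If the informed run of $D$ fails with probability $\varepsilon_1$, then the advantage of $D$ against $\Sim$ is at most $\varepsilon_1+\varepsilon_2$, where $\varepsilon_2=4wK^2/N$.
\end{theorem}
\begin{proof}
We may assume $\varepsilon_2<1$. For $\beta\in\{0,1\}$, let $g_\beta$ be the probability that the informed run is good and has output $\beta$. Fix a good run with final tables $T$, with $s$ sampled entries and with $m$ records. It is determined by its $s+wm$ draws, so its probability is $N^{-s-wm}$.

\smallskip\noindent\emph{The real world.}
Every record is closed exactly once, by an adaptation that adds $w$ new entries. So $T$ has exactly $s+wm$ entries, and the S-boxes extend $T$ with probability at least $N^{-s-wm}$.

Suppose that they do. Then $C$ agrees with every record, since its path is in $T$. Hence $D$ receives the same answers in the real world as in the run. Moreover, the run can be recovered from $S$: execute it with the samples read from $S$ and the answers of $P$ read from $C$. Thus distinct good runs give disjoint events, and
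\begin{equation}\label{eq:real}
\Pr[D^{C,S}=\beta]\geq g_\beta .
\end{equation}

\smallskip\noindent\emph{The ideal world.}
Consider the event that the first $s$ draws of $\Sim$ are the samples of the run and that $P$ extends its records. This has probability at least $N^{-s-wm}$. These events are again disjoint for distinct good runs, because $P$ and the sequence of samples determine the informed run.

Condition on this event. Call $X\in\dom T_1$ \emph{unused} if it is not the input of any record of the run. Say that $P$ is \emph{unlucky} if, for some unused $X$ and some $j$, either $P(X)_j\in\ran T_{3,j}$ or $P(X)_j=P(X')_j$ for another unused $X'$; or if the mirror image of this holds. By lemma \ref{lem:size}, at most $2w(2Q^wK+K^2/2)\leq2wK^2$ equalities are involved. Each has probability at most $N^{w-1}/(N^w-m-1)\leq2/N$. So $P$ is unlucky with probability at most $\varepsilon_2$.

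Assume that $P$ is not unlucky. Consider a moment of a selection phase, and an $X\in U$ that is not yet the input of a record. We claim that, for every $j$,
$$P(X)_j\notin V_j\qquad\text{and}\qquad P(X)_j\neq P(X')_j\quad\text{for all }X'\in U\setminus\{X\}.$$
Note that $U_j$ is contained in the final $\dom T_{1,j}$. The final $\ran T_{3,j}$ contains $V_j$ and the $j$th output coordinate of every record. So the claim holds if $X$ is unused.

Otherwise, a record with input $X$ is obtained later. As (F1) does not occur, it is obtained by a forward query, and $P(X)_j$ differs from every value present at that time. These values include the elements of $V_j$. They also include $P(X')_j$ if $X'$ was recorded before $X$. If $X'$ is recorded after $X$, or never, we exchange the roles of $X$ and $X'$. This proves the claim, and its mirror image is proved in the same way.

It follows that Outer has the same applicable instances for $\Sim$ as for the informed simulator, at every moment. By lemma \ref{lem:size}, $\Sim$ does not give up. It therefore reproduces the run, and
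\begin{equation}\label{eq:ideal}
\Pr[D^{P,\Sim^P}=\beta]\geq(1-\varepsilon_2)g_\beta .
\end{equation}
Since $g_0+g_1=1-\varepsilon_1$, the theorem follows from (\ref{eq:real}) and (\ref{eq:ideal}) for both values of $\beta$.
\end{proof}

\subsection{Formal Executions}
To bound $\varepsilon_1$, we process one query at a time with indeterminates in place of random draws.

\begin{definition}[Formal Model]
A \emph{formal model} of the layers is an $F$-vector space $\mathcal F\supseteq F$, together with bijections of $\mathcal F^w$ that extend $\pi_1$ and $\pi_2$, and with an infinite supply of \emph{indeterminates of position $j$} in $\mathcal F$ for each $j\in[w]$. The indeterminates and $1$ are linearly independent. The elements of $F$ are called \emph{constants}.
\end{definition}

In particular, a layer sends a tuple to a constant tuple if and only if that tuple is constant. The next definition describes the mixtures to which our simulator applies a layer.

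\begin{definition}[Separation]\label{def:sep}
Let $\rho$ be a layer or the inverse of a layer. We define the \emph{$\rho$-admissible} tuples inductively, simultaneously with the $\rho^{-1}$-admissible ones. A non-constant $u\in\mathcal F^w$ is $\rho$-admissible if there is a possibly empty set $\mathcal V$ of $\rho^{-1}$-admissible tuples such that
\begin{enumerate}
\item each $u_j$ is a constant, an indeterminate of position $j$, or $\rho^{-1}(v)_j$ for some $v\in\mathcal V$;
\item $u\neq\rho^{-1}(v)$ for all $v\in\mathcal V$.
\end{enumerate}
The model is \emph{separating} if, for all such $\rho$, all $\rho$-admissible $u,u'$ and all $j$, the value $\rho(u)_j$ is neither a constant nor an indeterminate, and $\rho(u)_j=\rho(u')_j$ implies $u=u'$.
\end{definition}

Suppose that an informed run has not yet failed and that $D$ makes its next query. In the \emph{formal execution} of this query, all stored values and the query itself are regarded as constants. Each draw for a table $T_{i,j}$, or for coordinate $j$ of an answer of $P^{\pm1}$, is replaced by a new indeterminate of position $j$. Equality is tested in $\mathcal F$. The formal execution is determined by the past and involves no new draws.

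\begin{theorem}[Formal Correctness]\label{thm:formal}
In a separating model, the formal execution does not fail.
\end{theorem}
\begin{proof}
Clearly (F1) cannot occur. We call entries and records \emph{old} if they existed before the query. They consist of constants.

A new query to $P$ adds a record whose output consists of new indeterminates. This preserves both invariants. A new query to $S_{1,j}^{-1}$ adds one indeterminate to $\dom T_{1,j}$ and leaves $T_2$ alone, so it also preserves them. The mirror images are the same. It remains to follow a query through all three phases.

\smallskip\noindent\emph{Selection.}
A selected record is either old and open, or newly obtained by Inner or its mirror image. In the latter case, one of its sides is in the old tables and the other consists of new indeterminates. With (I2), this shows that, for each $j$, the selected left records have pairwise distinct $Y_j$, none of which is in $\ran T^\circ_{3,j}$. The mirror image holds for right records.

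All sampling up to the end of this phase takes place at constants. So each entry of $T_{2,j}$ is old, or has the form $(\text{constant},z)$ or $(z,\text{constant})$ for an indeterminate $z$ of position $j$.

\smallskip\noindent\emph{Step C1.}
Let $(X,Y)$ be a left record. The constant tuple $b=\pi_1T^\circ_1(X)$ is not in $\dom T_2^\circ$, since otherwise (I1) would give a closed record with input $X$. Therefore $c=T_2(b)$ is not constant, and it is $\pi_2$-admissible with $\mathcal V=\emptyset$. Distinct left records have distinct $c$. By separation, their values $\pi_2(c)_j$ are non-constant and pairwise distinct. Together with what we know about the $Y_j$, this excludes (F2). Right records are the mirror image.

\smallskip\noindent\emph{Steps C2 and C3.}
Let $(X,Y)$ be a middle record. After C2, the tuple $a=T_1(X)$ is defined. Each $a_j$ is a constant from an old entry, an indeterminate from C2, or $\pi_1^{-1}(b')_j$, where $b'$ is the $\pi_1^{-1}$-admissible tuple on the path of a right record. As $X\notin\dom T_1^\circ$, the tuple $a$ is not constant. As $T_1$ is injective, $a$ differs from each such $\pi_1^{-1}(b')$. So $a$ is $\pi_1$-admissible.

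By separation, the values $\pi_1(a)_j$ of the middle records are pairwise distinct and are neither constants nor indeterminates. Hence they are not yet in $\dom T_{2,j}$. The mirror image applies to $\pi_2^{-1}T_3^{-1}(Y)_j$, and (F2) is excluded. All selected records are now closed.

\smallskip\noindent\emph{Step C4.}
Let $a,b,c,d$ be as in that step. By (I1) for $T^\circ$, some entry $(b_j,c_j)$ is not old. So $b$ or $c$ is non-constant, and the first branch of C4 is taken exactly when $c$ is non-constant.

Each $c_j$ is a constant, an indeterminate of position $j$, or $\pi_2^{-1}(d')_j$, where $d'$ is the $\pi_2^{-1}$-admissible tuple of a middle record. Moreover, $c$ is not on the path of a closed record. So $c$ is $\pi_2$-admissible if it is non-constant. Likewise, $b$ is $\pi_1^{-1}$-admissible if it is non-constant. We need two facts and their mirror images.
\begin{description}
\item[(A)] \emph{If $c$ is non-constant, then $d_j\notin\dom T_{3,j}$ for all $j$.} Each element of $\dom T_{3,j}$ was put there before the query, in C1, in C2 or in an earlier iteration of C4. It is therefore a constant, an indeterminate, or $\pi_2(c')_j$ for a $\pi_2$-admissible $c'$ on the path of a closed record. As $c'\neq c$, separation shows that $d_j$ is none of these.
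\item[(B)] \emph{If $b$ is constant, then $a_j\notin\ran T^\circ_{1,j}$ for some $j$.} The entries added in C3 have non-constant inputs, so $b$ was in $\dom T_2$ when selection ended. If $a$ were in $\ran T_1^\circ$, then, as Inner was no longer applicable, $(T_1^\circ)^{-1}(a)$ would be the input of a closed or selected record. That record is now closed and its path contains $b$, a contradiction.
\end{description}
Suppose that $c$ is non-constant. We claim that $X$ has a coordinate that is an indeterminate. If $b$ is non-constant, then every $X_j$ is newly sampled, by the mirror image of (A). If $b$ is constant, then (B) gives an entry $(X_j,a_j)$ that is not old and has constant output. Such entries arise only by backward sampling in C4, so $X_j$ is an indeterminate.

All open records are old, so none has input $X$. No closed record has input $X$ either, since its path would contain $b$. Thus (F3) does not occur, and $P(X)$ consists of new indeterminates. With (A), this excludes (F2). If instead $c$ is constant, then $b$ is non-constant and the mirror image of this argument applies.

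\smallskip\noindent\emph{The invariants.}
Step C4 does not change $T_2$, so it establishes (I1). For (I2), note that C4 adds only indeterminates to $\dom T_{1,j}$ and $\ran T_{3,j}$. So all constants in these sets lie in $U_j$ and $V_j$, respectively. A record that is still open is old and was not selected. If its input is in $\dom T_1$, that input is therefore a free element of $U$. Since Outer was not applicable at the end of selection, the record satisfies (I2). The mirror image is the same.
\end{proof}

\begin{corollary}[Evaluation]\label{cor:eval}
In a separating model, let $\mathcal W$ be the set of all values that are stored before, or occur in, the formal execution of one of the first $Q$ queries. Then $|\mathcal W|\leq8wQ^w$.

Suppose further that a map $\mathcal W\to F$ is injective, fixes the constants and commutes with the evaluations of layers that are performed. If the actual draws are the images of the indeterminates, then the actual execution does not fail.
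\end{corollary}
\begin{proof}
The proof of lemma \ref{lem:size} applies equally to the state after the formal execution. Each value belongs to a query of $D$ or its answer, or to the path of a closed record. For the tuples computed while testing Inner, this follows from (I1). So $|\mathcal W|\leq2wQ+6wQ^w\leq 8wQ^w$.

The rules and the failure conditions depend on values only through equality tests between elements of $\mathcal W$. By induction on the steps, the actual execution is the image of the formal one.
\end{proof}

\section{Some Separating Layers}\label{sec:layers}
\subsection{Shift Registers}
Our first layer is a shift register whose feedback function increases degrees so reliably that no cancellation can undo it. We take $\mathcal F$ to be the polynomial ring over $F$ in the indeterminates. Degrees are total degrees, and all constants have degree $0$. The degree of a tuple is the largest degree of a coordinate.

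Let $E$ be the extension field of $F$ of degree $w$, and let $\theta_1,\ldots,\theta_{w-1}\in E$ be linearly independent over $F$. The norm form
$$\nu(t_1,\ldots,t_{w-1})=\mathrm{Norm}_{E/F}(\theta_1t_1+\cdots+\theta_{w-1}t_{w-1})$$
is a homogeneous polynomial of degree $w$ over $F$, and it vanishes on $F^{w-1}$ only at $0$. Let $e$ be the least odd integer greater than $w$ that is coprime to $N-1$. Since $N-1$ has fewer than $n$ prime divisors, $e$ is at most the $(n+w)$th prime, so $e\leq(n+w)^2$. Put
$$\varphi(t)=\nu(t)^e+\sum_{k=1}^{w-1}t_k\,\nu(t)^k .$$

\begin{lemma}[Expansion]\label{lem:exp}
Let $t\neq t'$ be in $\mathcal F^{w-1}$, with $\delta=\max(\deg t,\deg t')\geq1$. Then $\deg(\varphi(t)-\varphi(t'))>\delta$. In particular, $\deg\varphi(t)>\deg t$ for non-constant $t$.
\end{lemma}
\begin{proof}
Fix a monomial order that refines degree. Suppose that $\mu$ is the largest monomial occurring in $t$ and that $\alpha\in F^{w-1}\setminus\{0\}$ is its vector of coefficients. Then $\nu(t)$ has leading term $\nu(\alpha)\mu^w$, so $\deg\nu(t)=w\deg t$. Put $s=\nu(t)$ and $s'=\nu(t')$. The larger of their degrees is $w\delta$.

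First suppose $s\neq s'$. Let $\lambda$ be the largest monomial occurring in $s$ or $s'$, with coefficients $\sigma$ and $\sigma'$. The coefficient of $\lambda^{e-1}$ in $\sum_{i=0}^{e-1}s^is'^{\,e-1-i}$ is $(\sigma^e-\sigma'^e)/(\sigma-\sigma')$ if $\sigma\neq\sigma'$, and $e\sigma^{e-1}$ otherwise. It is non-zero, because $x\mapsto x^e$ is injective on $F$ and $e$ is odd. Hence
$$\deg(s^e-s'^e)\geq(e-1)w\delta\geq w^2\delta .$$
The other terms of $\varphi(t)-\varphi(t')$ have degree at most $\delta+(w-1)w\delta<w^2\delta$.

Now suppose $s=s'$. Then $\varphi(t)-\varphi(t')=\sum_k(t_k-t_k')s^k$. Take the largest $k$ with $t_k\neq t'_k$. That term has degree at least $kw\delta>\delta$, and the earlier ones have degree at most $\delta+(k-1)w\delta<kw\delta$.

For the last claim, take $t'=0$.
\end{proof}

\begin{definition}[The Layer $\pi$]
Given $u=(x_0,\ldots,x_{w-1})$, define $x_w,\ldots,x_{2w}$ by
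$$x_{i+w}=x_i+\varphi(t^i),\qquad t^i=(x_{i+1},\ldots,x_{i+w-1}),\qquad 0\leq i\leq w,$$
and put $\pi(u)=(x_{w+1},\ldots,x_{2w})$.
\end{definition}

The recurrence can be run backwards, so $\pi$ is a bijection of $F^w$ and of $\mathcal F^w$. Both $\pi$ and $\pi^{-1}$ are computed by $w+1$ evaluations of $\varphi$, and both have degree at most $(ew)^{w+1}$. Reversing the sequence $x_0,\ldots,x_{2w}$ exchanges the two maps and reverses the arguments of $\varphi$, which does not affect lemma \ref{lem:exp}.

\begin{theorem}[Shift Registers Separate]\label{thm:shift}
With $\pi_1=\pi_2=\pi$, the polynomial model is separating.
\end{theorem}
\begin{proof}
We prove by induction on admissibility that the sequence of a $\pi$-admissible $u$ satisfies
\begin{equation}\label{eq:dom}
\deg t^i\geq\max(1,\deg x_i)\qquad(1\leq i\leq w).
\end{equation}
Simultaneously, we prove the reversed statement for $\pi^{-1}$-admissible tuples, which reads $\deg t^i\geq\max(1,\deg x_{i+w})$ for $0\leq i\leq w-1$. By symmetry, it is enough to treat $u$.

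We first show that $\deg x_w\geq\max(1,\deg t^0)$. Suppose that $x_0$ is a constant or an indeterminate. If $t^0$ is non-constant, lemma \ref{lem:exp} gives $\deg x_w>\deg t^0$. If $t^0$ is constant, then $x_0$ is an indeterminate and $\deg x_w=1$.

Otherwise, $x_0$ is the first coordinate of $\pi^{-1}(v)$, for a $\pi^{-1}$-admissible $v$ with $\pi^{-1}(v)\neq u$. Write $\tilde x_i$ and $\tilde t^i$ for the sequence ending in $v$. Then $x_0=\tilde x_0$, so $t^0\neq\tilde t^0$, and
$$x_w=\tilde x_w+\varphi(t^0)-\varphi(\tilde t^0).$$
By induction, $\deg\tilde t^0\geq\max(1,\deg\tilde x_w)$. Lemma \ref{lem:exp} therefore gives $\deg x_w>\max(\deg t^0,\deg\tilde t^0)$, as required.

Since $x_1$ occurs in $t^0$ and $x_w$ occurs in $t^1$, we obtain (\ref{eq:dom}) for $i=1$. If (\ref{eq:dom}) holds for $i$, lemma \ref{lem:exp} gives $\deg x_{i+w}>\deg t^i\geq1$. This implies (\ref{eq:dom}) for $i+1$ when $i<w$, and completes the induction. It also shows that all coordinates of $\pi(u)$ have degree at least $2$.

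Finally, let $\hat u$ be $\pi$-admissible too, and suppose that $x_{i+w}=\hat x_{i+w}$ for some $1\leq i\leq w$. Then $\varphi(t^i)-\varphi(\hat t^i)=\hat x_i-x_i$. By (\ref{eq:dom}), this has degree at most $\max(\deg t^i,\deg\hat t^i)$. So lemma \ref{lem:exp} forces $t^i=\hat t^i$, and then $x_i=\hat x_i$. Any $w$ consecutive terms determine the sequence, so $u=\hat u$.
\end{proof}

\begin{theorem}[Three Rounds]\label{thm:main}
For every $w\geq2$, the network $S_3\circ\pi\circ S_2\circ\pi\circ S_1$ is $(q,2K,\varepsilon)$-indifferentiable, where $Q=4wq$, $K=(2Q^w)^w$ and
$$\varepsilon=\frac{32w^2(ew)^{3(w+1)}Q^{2w+1}+4^{w+1}wQ^{2w^2}}{2^n}.$$
Hence, at every width, the least number of rounds of an indifferentiable network is exactly three.
\end{theorem}
\begin{proof}
In a formal execution, layers are applied to non-constant tuples with a nesting depth of at most three: once up to the end of C1, once in C3 and once in C4. So every element of $\mathcal W$ has degree at most $\Delta=(ew)^{3(w+1)}$.

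Condition on the run up to a given query, and assume that it has not failed. The formal execution is then fixed, while the actual draws are independent and uniform. Substituting them for the indeterminates commutes with $\pi^{\pm1}$. By the Schwartz--Zippel lemma, this substitution fails to be injective on $\mathcal W$ with probability at most $\binom{|\mathcal W|}{2}\Delta/N\leq32w^2Q^{2w}\Delta/N$.

Theorem \ref{thm:shift} and corollary \ref{cor:eval} now bound $\varepsilon_1$ by $Q$ times this quantity, and theorem \ref{thm:reduction} gives the stated $\varepsilon$. For fixed $w$ and polynomial $q$, its numerator and the running time of $\Sim$ are polynomial in $n$. The lower bound is theorem \ref{thm:two}.
\end{proof}

\subsection{Linear Layers}
A separating layer can also be made from two linear maps and one round of random S-boxes that the simulator never programs. For $J\subseteq[w]$, let $D_J$ be the diagonal matrix that projects onto the coordinates in $J$.

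\begin{definition}[Mixing Matrix]
An invertible $w\times w$ matrix $\Lambda$ over $F$ is \emph{mixing} if, for every non-empty proper subset $J$ of $[w]$, neither $\Lambda D_J\Lambda^{-1}$ nor $\Lambda^{-1}D_J\Lambda$ has a zero entry.
\end{definition}

Taking $J$ to be a singleton shows that neither $\Lambda$ nor $\Lambda^{-1}$ then has a zero entry.

\begin{lemma}[Most Matrices Mix]\label{lem:mix}
A uniformly random matrix is mixing with probability at least $1-(2^{w+1}w^2+1)w/N$.
\end{lemma}
\begin{proof}
The $(k,l)$ entry of $\Lambda D_J\operatorname{adj}(\Lambda)$ is the determinant of the matrix obtained from $\Lambda$ by replacing row $l$ with row $k$ of $\Lambda D_J$. This is a polynomial of degree $w$ in the entries of $\Lambda$, and we check that it is non-zero. For $k=l$, evaluate it at a permutation matrix whose row $k$ has its $1$ in a column of $J$. For $k\neq l$, choose $j\in J$ and $j'\notin J$. Let row $k$ be the sum of the unit vectors for $j$ and $j'$, and let the rows other than $k$ and $l$ be the remaining unit vectors. In both cases the determinant is $1$.

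Transposition deals with $\operatorname{adj}(\Lambda)D_J\Lambda$. Now apply the Schwartz--Zippel lemma to these polynomials and to $\det\Lambda$.
\end{proof}

Let $\Lambda$ be mixing, and write the five-round network with all layers equal to $\Lambda$ as
$$S_3\circ\pi_2\circ S_2\circ\pi_1\circ S_1,\qquad\pi_i=\Lambda\circ B_i\circ\Lambda .$$
Here $B_1$ and $B_2$ are its second and fourth rounds. We call their S-boxes \emph{buffers}.

Our formal model consists of the affine forms over $F$ in the indeterminates and in certain further variables, which we call \emph{symbols}. They are generated inductively, for each buffer $B$, as follows.
\begin{itemize}
\item There is a \emph{forward symbol} $[Bf]$ for each non-constant form $f$ that is not a backward symbol of $B$.
\item There is a \emph{backward symbol} $[B^{-1}g]$ for each non-constant form $g$ that is not a forward symbol of $B$.
\end{itemize}
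We let $B$ act as usual on constants, send $[B^{-1}g]$ to $g$, and send any other form $f$ to $[Bf]$. This is a bijection of the set of forms, so it extends the layers to a formal model.

\begin{theorem}[Buffered Matrices Separate]\label{thm:buffer}
This model is separating.
\end{theorem}
\begin{proof}
We prove by induction that $B_i(\Lambda u)$ consists of forward symbols if $u$ is $\pi_i$-admissible. Simultaneously, we prove that $z(v)=B_i^{-1}(\Lambda^{-1}v)$ consists of backward symbols if $v$ is $\pi_i^{-1}$-admissible. The two cases are symmetric. For the first, we must show that each $(\Lambda u)_k$ is non-constant and is not a backward symbol of the $k$th buffer of $B_i$.

By induction, each coordinate of $u$ is a constant, an indeterminate of its own position, or a linear combination of backward symbols. If some $u_j$ is an indeterminate, it occurs in $(\Lambda u)_k$ with the non-zero coefficient $\Lambda_{kj}$, and we are done.

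Otherwise, the set $J_0$ of non-constant coordinates is non-empty, and for $j\in J_0$ we have
$$u_j=\sum_l(\Lambda^{-1})_{jl}\,z(v^j)_l\qquad\text{for some }v^j\in\mathcal V.$$
By condition 2 of definition \ref{def:sep}, either $J_0\neq[w]$ or the $v^j$ are not all equal. In both cases, there is a backward symbol $\zeta$ of some buffer $l$ for which $J=\{j\in J_0: z(v^j)_l=\zeta\}$ is a non-empty proper subset of $[w]$. The coefficient of $\zeta$ in $(\Lambda u)_k$ is $(\Lambda D_J\Lambda^{-1})_{kl}\neq0$, so $(\Lambda u)_k$ is non-constant. If it were a backward symbol of buffer $k$, it would be $\zeta$ itself. Then $k=l$ and $(\Lambda D_J\Lambda^{-1})_{kk}=1$, which gives $(\Lambda D_{[w]\setminus J}\Lambda^{-1})_{kk}=0$. This is impossible, and the induction is complete.

It follows that $\pi_i(u)_j$ is a linear combination of $w$ distinct symbols, all with non-zero coefficients. It is neither a constant nor an indeterminate. It determines these symbols, and hence $u$.
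\end{proof}

\begin{theorem}[Five Linear Rounds]\label{thm:linear}
For every $w\geq2$ and every mixing matrix $\Lambda$, the five-round network with all layers equal to $\Lambda$ is $(q,2K,\varepsilon)$-indifferentiable, where $Q=4wq$, $K=(2Q^w)^w$ and
$$\varepsilon=\frac{72w^2Q^{2w+1}+4^{w+1}wQ^{2w^2}}{2^n}.$$
Hence, for $w\geq3$, the least number of rounds of an indifferentiable network with linear layers is four or five.
\end{theorem}
\begin{proof}
The simulator implements the buffers as true random permutations, by lazy sampling. For the other rounds, it runs $\Sim$ with the layers $\pi_1$ and $\pi_2$. The buffers thus have the same distribution in both worlds. We apply theorem \ref{thm:reduction} for each value of the buffers and take the average. The final evaluations added to $D$ in section \ref{sec:good} now also query $B_1$, but the total number of queries is still at most $Q$. It remains to bound the average of $\varepsilon_1$.

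Consider a query in a run that has not failed. A direct query to a buffer changes no table or record, so it cannot cause a failure. For any other query, condition on the past, including all buffer entries consulted so far. Condition also on the buffer entries that the formal execution consults at constants. The formal execution is then fixed, and the remaining buffer entries are distributed as those of random permutations with the given values.

Enlarge $\mathcal W$ by the inputs and outputs of all buffer entries consulted in the past or in the formal execution. Each of these lies on the path of a closed record or belongs to a query of $D$. A path now has $10w$ values, so $|\mathcal W|\leq10wQ^w+2wQ\leq12wQ^w$.

Assign independent uniform elements of $F$ to the indeterminates and symbols, in the order in which they appear. Suppose that the induced map on $\mathcal W$ is injective. Then each symbol is a lookup of its buffer at a point not consulted before, and its assigned value is not yet in use on that side of the buffer. Lazy sampling of a permutation draws uniform values until it finds an unused one. We may therefore couple the two experiments so that, whenever the assignment is injective on $\mathcal W$, it gives the actual draws and the actual buffer values. In that case, the query does not fail, by theorem \ref{thm:buffer} and corollary \ref{cor:eval}.

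Two distinct affine forms take the same value with probability at most $1/N$. So each query fails with probability at most $72w^2Q^{2w}/N$, which gives the stated bound. The last assertion follows from lemma \ref{lem:mix} and theorems \ref{thm:two} and \ref{thm:linattack}.
\end{proof}

\begin{remark}
The two main theorems are statements about fixed $w$ and growing $n$, and we have not tried to optimise the bounds. They say nothing about ciphers with small fixed S-boxes.
\end{remark}

\section{Conclusions and Future Work}
Three rounds of confusion are necessary and sufficient to extend the domain of public random permutations by a confusion-diffusion network, at every width. From width three onwards, the optimum requires a non-linear layer. The proof shows that separate rounds for detection and programming are not needed, provided that the layer keeps mixtures of its own inverse images apart.

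For linear layers and $w\geq3$, we have not determined whether four rounds suffice. Our argument does not cover that case. It would leave one of $\pi_1$ and $\pi_2$ linear, and linearity lets the distinguisher arrange the collisions used in theorem \ref{thm:linattack}.

The quantitative side is also open. The term $Q^{2w^2}/2^n$ comes from the exhaustive search in rule Outer, and it would be good to know how far it can be reduced without adding rounds. Finally, one may ask for separating layers of much lower degree, and for a version of theorem \ref{thm:main} in which all S-boxes are the same permutation.

\begin{thebibliography}{99}
\bibitem{BNPS} R. Bhaumik, M. Nandi, S. Paul, A. Saha. Indifferentiability of 3-round confusion-diffusion networks. In \emph{SCN 2024}, LNCS, 140--161. doi:10.1007/978-3-031-71073-5\_7.
\bibitem{CDMP} J.-S. Coron, Y. Dodis, C. Malinaud, P. Puniya. Merkle--Damg\aa rd revisited: how to construct a hash function. In \emph{CRYPTO 2005}.
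\bibitem{CPS} J.-S. Coron, J. Patarin, Y. Seurin. The random oracle model and the ideal cipher model are equivalent. In \emph{CRYPTO 2008}.
\bibitem{DXG} Q. Da, S. Xu, C. Guo. Sequential indifferentiability of confusion-diffusion networks. In \emph{INDOCRYPT 2021}. Cryptology ePrint Archive 2021/1645.
\bibitem{DS} Y. Dai, J. Steinberger. Indifferentiability of 8-round Feistel networks. In \emph{CRYPTO 2016}.
\bibitem{DSSL} Y. Dodis, M. Stam, J. Steinberger, T. Liu. Indifferentiability of confusion-diffusion networks. In \emph{EUROCRYPT 2016}, LNCS 9666, 679--704. Cryptology ePrint Archive 2015/680.
\bibitem{HKT} T. Holenstein, R. K\"unzler, S. Tessaro. The equivalence of the random oracle model and the ideal cipher model, revisited. In \emph{STOC 2011}. arXiv:1011.1264.
\bibitem{MPS} A. Mandal, J. Patarin, Y. Seurin. On the public indifferentiability and correlation intractability of the 6-round Feistel construction. In \emph{TCC 2012}.
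\bibitem{MRH} U. Maurer, R. Renner, C. Holenstein. Indifferentiability, impossibility results on reductions, and applications to the random oracle methodology. In \emph{TCC 2004}.
\bibitem{NPS} M. Nandi, S. Paul, A. Saha. Indifferentiability of the confusion-diffusion network and the cascade block cipher. In \emph{C2SI 2023}.
\bibitem{Schwartz} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27 (1980), 701--717.
\bibitem{Shannon} C. E. Shannon. Communication theory of secrecy systems. \emph{Bell System Technical Journal} 28 (1949), 656--715.
\bibitem{Shoup} V. Shoup. Lower bounds for discrete logarithms and related problems. In \emph{EUROCRYPT 1997}.
\end{thebibliography}

\end{document}
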